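\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{thm}{Theorem}

\title{Newman's problem for the Andrews spt-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that the Andrews smallest parts function $\spt(n)$ lies in every residue class modulo every positive integer infinitely often. This is the analogue for $\spt(n)$ of Newman's conjecture for the partition function, which is known for moduli coprime to $6$ but is open even modulo $3$ and modulo $4$. We also prove that $\spt(n)$ satisfies Ramanujan-type congruences to every modulus. Since the generating function of $\spt(n)$ is not modular, the usual methods do not apply to it directly. We use traces of singular moduli to show that, modulo any prime power, the action of the Hecke operators on it is still governed by finitely many Galois representations.
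\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{s1}

For $n\geq1$, Andrews \cite{An} defined $\spt(n)$ by counting each partition of $n$ as many times as its smallest part occurs. For example, the partitions
\begin{align*}
5,\quad 4+1,\quad 3+2,\quad 3+1+1,\quad 2+2+1,\quad 2+1+1+1,\quad 1+1+1+1+1
\end{align*}
give $\spt(5)=1+1+1+2+1+3+5=14$. He proved that
\begin{align}\label{gen}
\sum_{n=1}^\infty\spt(n)q^n=\prod_{n=1}^\infty\frac{1}{1-q^n}\cdot\sum_{n=1}^\infty\left(\frac{nq^n}{1-q^n}+\frac{(-1)^nq^{n(3n+1)/2}(1+q^n)}{(1-q^n)^2}\right).
\end{align}

Our main result is that the values of $\spt(n)$ miss no residue class.

\begin{theorem}\label{main}
Let $M\geq1$ and $r$ be integers. Then $\spt(n)\equiv r\pmod M$ for infinitely many $n$. More precisely, there is a constant $c=c(M,r)<1$ such that, as $X\to\infty$,
\begin{align*}
\#\{n\leq X:\ \spt(n)\equiv r\pmod M\}\gg_{M,r}\frac{\sqrt X}{(\log X)^{c}}.
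\end{align*}
\end{theorem}

The question comes from the following conjecture of Newman \cite{Ne} on the partition function $p(n)$.

\begin{conjecture}[Newman]
For all integers $M\geq1$ and $r$, we have $p(n)\equiv r\pmod M$ for infinitely many $n$.
\end{conjecture}

Ahlgren and Boylan \cite{AB1,AB2} proved the conjecture for powers of primes $\ell\geq5$. Choi and Lee \cite{CL} treated almost all $M$ with a given number of prime factors, and studied the same problem for other weakly holomorphic modular forms. Choi \cite{Ch} recently proved the conjecture for all $M$ coprime to $6$. It remains open for $M=3$ and $M=4$, and we prove nothing new about $p(n)$.

These results do not cover $\spt(n)$, whose generating function involves a mock modular form \cite{Br}. Earlier work on $\spt(n)$ determined its parity \cite{FO,AGL} and gave congruences modulo primes and prime powers \cite{An,Br,O2,ABL}. Garvan \cite{Ga} showed that the generating function is a Hecke eigenform modulo $32760$, and Garvan and Jennings-Shaffer \cite{GJ} refined this at the prime $2$. We know of no earlier result on arbitrary residue classes to a general modulus.

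We will also prove the following.

\begin{theorem}\label{cong}
Let $M\geq1$. A positive proportion of the primes $Q\equiv-1\pmod{24}$ have the property that
\begin{align*}
\spt\left(\frac{Q^3k+1}{24}\right)\equiv0\pmod M
\end{align*}
for all positive integers $k\equiv1\pmod{24}$ coprime to $QM$.
\end{theorem}

\textbf{Remark}. Fixing $k$ modulo $24QM$ gives a congruence $\spt(An+B)\equiv0\pmod M$. For prime moduli $\ell\geq5$, such congruences go back to Bringmann \cite{Br}. By contrast, Radu \cite{Ra} proved that $p(n)$ has none modulo $2$ or $3$.

\vspace{0.10in}

We next explain the method. For positive $N\equiv23\pmod{24}$, put $s(N):=\spt((N+1)/24)$, and put $s(N):=0$ otherwise. Let
\begin{align*}
S:=\sum_Ns(N)q^{N/24},\qquad\chi:=\leg{12}{\cdot}.
\end{align*}
For a prime $Q\geq5$, define the weight $3/2$ Hecke operator $T_Q$ on series $F=\sum F(N)q^{N/24}$ by
\begin{align*}
(F|T_Q)(N):=\chi(Q)F(Q^2N)+\leg{-N}{Q}F(N)+\chi(Q)QF(N/Q^2).
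\end{align*}
This is $\chi(Q)$ times the operator usually written $T(Q^2)$. These operators commute.

If $S$ were congruent to a cusp form, the Shimura correspondence would attach Galois representations to it, and we could apply the Chebotarev density theorem as in \cite{O1,Ch}. To handle the mock modular part of $S$, we use singular moduli. Write $z=x+iy$, $q=e^{2\pi iz}$ and $\Theta=q\,d/dq$, and let $R_\kappa:=\Theta-\kappa/(4\pi y)$ be the raising operator in weight $\kappa$. Define the following forms on $\Gamma_0(6)$, of weights $4$, $2$, $0$ and $-2$:
\begin{align*}
\Omega&:=\big(\eta(z)\eta(2z)\eta(3z)\eta(6z)\big)^2, & E&:=-\frac1{24}\sum_{d|6}\mu(d)\,d\,E_2(dz),\\
f&:=\frac{1}{24\Omega}\sum_{d|6}\mu(d)\,d^2E_4(dz), & g&:=-\frac{12E}{\Omega}.
\end{align*}
Let $\Tr_N$ denote the sum over the Heegner points of discriminant $-N$ described in Section \ref{s2}. The first formula below is from \cite{BO} and the second is from \cite{AA}.

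\begin{thm}[Bruinier--Ono, Ahlgren--Andersen]
For $n\geq1$ and $N=24n-1$, we have
\begin{align}\label{traces}
Np(n)=-\Tr_N(R_{-2}g),\qquad \spt(n)=\Tr_N(\Phi),\quad\text{where}\quad\Phi:=\frac{f+R_{-2}g}{12}.
\end{align}
\end{thm}

The poles of $f$ and $\Theta g$ cancel. As a result, the holomorphic part of $\Phi$ is an $\ell$-adic modular form without poles for every prime $\ell$, including $2$ and $3$. This controls $s(N)$ when $\ell$ splits in $\Q(\sqrt{-N})$. A separate argument with Eisenstein series treats the remaining $N$.

To state the outcome, let $\omega_\ell$ be the $\ell$-adic cyclotomic character of $G_\Q=\mathrm{Gal}(\overline\Q/\Q)$, and let $I_d$ be an inertia group at the prime $d$. If $t$ is a polynomial in the $T_Q$ and $\rho$ is a representation of $G_\Q$, let $t(\rho)$ be the value of $t$ at $T_Q=\tr\rho(\Fr_Q)$. We call a positive integer $N\equiv23\pmod{24}$ \emph{$\ell$-admissible} if $\ell\nmid N$ or if $\ell$ does not split in $\Q(\sqrt{-N})$.

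\begin{theorem}\label{galois}
Let $\ell$ be any prime and let $\alpha\geq1$. There are integers $\beta\geq\alpha$ and $B\geq1$, and a finite set $\cR$ of continuous odd two-dimensional $\ell$-adic representations of $G_\Q$ containing $1\oplus\omega_\ell$, with the following properties.
\begin{enumerate}
\item Each $\rho\in\cR$ is unramified outside $6\ell$, and $\rho(I_d)$ is unipotent for $d\in\{2,3\}$ with $d\neq\ell$.
\item Let $t$ be an integer polynomial in the $T_Q$ with $Q\nmid6\ell$. If $t(\rho)\equiv0\pmod{\ell^\beta}$ for all $\rho\in\cR$, then $(S|t)(N)\equiv0\pmod{\ell^\alpha}$ for all $\ell$-admissible $N$.
\item Let $\ell\geq5$, let $Q\nmid6\ell$ be prime, and let $\sigma\in I_\ell$. If $\tr\rho(\Fr_Q)\equiv\tr\rho(\sigma)\pmod{\ell^\beta}$ for all $\rho\in\cR$, then
\begin{align*}
(S|T_Q)(N)\equiv(1+Q)s(N)\pmod{\ell^\alpha}
\end{align*}
whenever $\ord_\ell(N)$ is odd and exceeds $2B$.
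\end{enumerate}
\end{theorem}

Theorem \ref{galois} will let us multiply a value $s(N)$ by any odd residue modulo $M$, at the cost of multiplying $N$ by a square. We therefore need starting values which have prescribed $2$-adic valuation and are prime to the odd part of $M$. For these we use the following nonvanishing theorem, in which $h(-D)$ is the class number.

\begin{theorem}\label{nonzero}
Let $D=24n-1$ be squarefree. Let $\ell>8h(-D)$ be a prime which divides $\spt(n)$ but does not divide $Dp(n)$. Then $\ell\nmid s(Dm^2)$ for some $m$ coprime to $6\ell$.
\end{theorem}

\textbf{Remark}. The closest earlier work is that of Choi \cite{Ch}, and four devices below appear there for $p(n)$. They are the study of meromorphic forms at supersingular points (Section \ref{s4}), the independence of the Galois groups at primes $\ell\geq5$ (Lemma \ref{indep}), the passage to ordinary forms at a prime dividing the discriminant, and the multiplier $2e+1$ (Section \ref{mult}). The additional work here concerns the mock modularity of $S$ and the primes $2$ and $3$.

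\vspace{0.10in}

\textbf{Organization}. Section \ref{s2} collects facts about Hecke operators and Heegner points. Sections \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{galois} and \ref{nonzero}. We deduce Theorem \ref{cong} in Section \ref{s5} and Theorem \ref{main} in Section \ref{s6}.

\section{Hecke operators and Heegner points}\label{s2}

Throughout, $Q\geq5$ is a prime and $D\equiv23\pmod{24}$ is positive and squarefree. Put $\psi(d):=\leg dD=\leg{-D}{d}$, so that $\psi(2)=\psi(3)=1$. For a series $F=\sum F(N)q^{N/24}$ and $m\geq1$, let
\begin{align*}
x_F(m):=\chi(m)F(Dm^2).
\end{align*}
The definition of $T_Q$ then reads
\begin{align}\label{rec}
x_{F|T_Q}(m)=x_F(Qm)+\begin{cases}\psi(Q)x_F(m),&Q\nmid m,\\ Qx_F(m/Q),&Q\mid m.\end{cases}
\end{align}
In particular, suppose that $Q\nmid m$ and that $x_{F|T_Q}\equiv(1+Q)x_F$ at all the integers $Q^em$, to some modulus. Then, to the same modulus,
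\begin{align}\label{euler}
\sum_{e\geq0}x_F(Q^em)X^e\equiv x_F(m)\,\frac{1-\psi(Q)X}{(1-X)(1-QX)}.
\end{align}

The curve $X_0(6)$ has genus zero and no elliptic points. The Atkin--Lehner involutions $W_d$, for $d\mid6$, permute its four cusps transitively. A nonzero form of even weight $\kappa$ on $\Gamma_0(6)$ has $\kappa$ zeros, and $\Omega$ has a simple zero at each cusp. We call a form \emph{alternating} if each $W_d$ multiplies it by $\mu(d)$. The form $\Omega$ is fixed by the $W_d$, while $E$, $f$, $g$ and $\Phi$ are alternating. We have
\begin{align}\label{expansions}
f=q^{-1}+12+O(q),\qquad g=q^{-1}-10+O(q),\qquad E=-\frac1{12}+\sum_{n\geq1}\ \sum_{\substack{d|n\\(d,6)=1}}d\,q^n.
\end{align}

Let $N\equiv23\pmod{24}$ be positive and let $r\in(\Z/12\Z)^\times$. We write $Z(N,r)$ for the divisor on $X_0(6)$ formed by the classes of the Heegner points
\begin{align*}
\tau=\frac{-b+\sqrt{-N}}{2a},\qquad a>0,\quad 6\mid a,\quad b\equiv r\ (\mathrm{mod}\ 12),\quad b^2\equiv-N\ (\mathrm{mod}\ 4a).
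\end{align*}
Each $Z(D,r)$ has degree $h(-D)$. For a $\Gamma_0(6)$-invariant function $\Psi$, let $\Tr_N(\Psi)$ be its sum over $Z(N,1)$. The involutions $W_2$ and $W_3$ carry $Z(N,r)$ to $Z(N,7r)$ and $Z(N,5r)$. Hence if $\Psi$ is alternating, its sum over $Z(N,r)$ is $\chi(r)\Tr_N(\Psi)$.

For $k$ coprime to $6$, put
\begin{align*}
(\Psi|T_k)(z):=\sum_{ad=k}\ \sum_{b\bmod d}\Psi\left(\frac{az+b}{d}\right).
\end{align*}
These operators commute with the $W_d$, and $T_k$ is an integer polynomial in the $T_Q$ with $Q\mid k$.

\begin{lemma}\label{equiv}
Let $\Psi$ be alternating of weight zero, and let $F=\sum_{N>0}\Tr_N(\Psi)q^{N/24}$. Then $(F|t)(N)=\Tr_N(\Psi|t)$ for every polynomial $t$ in the $T_Q$.
\end{lemma}

\begin{proof}
By \cite[\S I.1]{GKZ}, the Hecke correspondence of degree $Q+1$ sends $Z(N,1)$ to
\begin{align*}
Z(Q^2N,Q)+\leg{-N}{Q}Z(N,1)+Q\,Z(N/Q^2,Q),
\end{align*}
where the last term is omitted if $Q^2\nmid N$. Summing $\Psi$ over this divisor gives the claim for $t=T_Q$. Since $\Psi|T_Q$ is again alternating, the general case follows.
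\end{proof}

Let $E_2^*:=E_2-3/(\pi y)$, and let $\partial_\kappa:=\Theta-\kappa E_2/12$ be the Serre derivative, so that $R_\kappa=\partial_\kappa+\kappa E_2^*/12$. Let $\mathcal N$ be the space of functions $u+E_2^*v$, where $u$ and $v$ are weakly holomorphic forms on $\Gamma_0(6)$ of weights $0$ and $-2$ with rational coefficients. We call $u+E_2v$ the \emph{holomorphic part} of $u+E_2^*v$. The space $\mathcal N$ contains $\Phi$ and is stable under $T_Q$. On holomorphic parts, $T_Q$ acts as $QU_Q+V_Q$, with the usual operators $U_Q$ and $V_Q$.

\begin{lemma}\label{phi}
The holomorphic part of $\Phi$ is $\phi:=\Theta E/\Omega$.
\end{lemma}

\begin{proof}
Since $\Omega g=-12E$, the terms in $1/y$ cancel in $\Omega\Phi-R_2E$. Therefore
\begin{align*}
\Omega\Phi-R_2E=\Omega\,(f+\Theta g)/12-\Theta E
\end{align*}
is an alternating weakly holomorphic form of weight $4$. By (\ref{expansions}) it is $O(q^2)$. It thus has a double zero at each of the four cusps, and so it vanishes.
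\end{proof}

\section{Proof of Theorem \ref{galois}}\label{s3}

Fix $\ell$ and $\alpha$. We treat separately those $N$ for which $\ell$ splits in $\Q(\sqrt{-N})$ and those for which it does not. The theorem follows on taking the union of the two sets of representations and the larger of the two values of $\beta$.

For even $k\geq4$, let $\Lambda_k$ be the lattice of forms in $M_k(\Gamma_0(6))$ with $\ell$-integral rational coefficients. The operators $T(Q)=U_Q+Q^{k-1}V_Q$ on $M_k(\Gamma_0(6))$ are simultaneously diagonalizable. Each system of eigenvalues is given, away from $\ell$, by the traces of Frobenius in an odd $\ell$-adic representation which is unramified outside $6\ell$ \cite{De}. For the Eisenstein series this is $1\oplus\omega_\ell^{k-1}$. Let $\cR_k$ be the finite set of these representations. Because the level is squarefree and the character is trivial, inertia at $2$ or $3$ acts unipotently when that prime is not $\ell$ \cite{Ca}. So property (1) holds for $\cR_k$ and for its twist by $\omega_\ell$.

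After extending scalars to a finite extension of $\Z_\ell$, the eigenforms in $\Lambda_k$ span a sublattice of finite index. This gives the following.

\begin{lemma}\label{lattice}
There is a $\beta\geq\alpha$, depending on $\ell$, $\alpha$ and $k$, such that any integer polynomial in the $T(Q)$ whose eigenvalues are all divisible by $\ell^\beta$ maps $\Lambda_k$ into $\ell^\alpha\Lambda_k$.
\end{lemma}

We also use two results of Serre \cite[\S2.1]{S1}: for every $\ell$, the series $E_2$ is an $\ell$-adic modular form of level one and weight $2$, and $\Theta$ raises the weight of an $\ell$-adic modular form by $2$.

\subsection{The split case}
Suppose that $\ell$ splits in $\Q(\sqrt{-N})$ and $\ell\nmid N$. This always holds for $\ell=2,3$. Fix an embedding $\overline\Q\hookrightarrow\overline\Q_\ell$. If $\ell\mid6$, choose it so that $\vartheta:=(-1+\sqrt{-N})/2$ is not a unit. This is possible since $\vartheta$ has norm $(N+1)/4$, a multiple of $6$.

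\begin{lemma}\label{katz}
If the holomorphic part of $\Psi\in\mathcal N$ has all its coefficients divisible by $\ell^\alpha$, then $\Psi(\tau)$ is algebraic and divisible by $\ell^\alpha$ for every $\tau\in Z(N,1)$.
\end{lemma}

\begin{proof}
The point $\tau$ represents the curve $\mathcal E=\mathbb C/(\Z+\Z\tau)$ with the subgroup $C=\langle1/6\rangle$. This curve has complex multiplication by an order of conductor prime to $\ell$ in which $\ell$ splits. So over a finite extension of $\Q_\ell$ it has ordinary reduction and is the canonical lift of that reduction. The endomorphism $\vartheta$ is congruent to $a\tau$ modulo $6$, so it kills $C$. Hence if $\ell\mid6$, the $\ell$-part of $C$ is the canonical subgroup of $\mathcal E$.

We now apply two theorems of Katz (see \cite[Ch.~2]{K1} and \cite[\S\S5.2, 5.7, 8.0]{K2}). Write $\Psi=u+E_2^*v$. Then $u+E_2v$ is an $\ell$-adic modular function of weight zero on the ordinary locus of tame level $\Gamma_0(6/(6,\ell))$, where the canonical subgroup supplies the level structure at $\ell$ if $\ell\mid6$. By the $q$-expansion principle, all its values are divisible by $\ell^\alpha$. Secondly, at a CM curve such as $\mathcal E$, with an algebraic differential, the $\ell$-adic form $E_2$ and the real analytic form $E_2^*$ take the same algebraic value. So the value of $u+E_2v$ at $(\mathcal E,C)$ is $\Psi(\tau)$.
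\end{proof}

The series $-\Theta E_2/24=\sum n\sigma_1(n)q^n$ is an $\ell$-adic form of weight $4$ without constant term. It is therefore congruent modulo $\ell^\alpha$ to an $\ell$-integral cusp form $C_0$ of level one and weight $w+4$, for some even $w\geq4$ divisible by $\varphi(\ell^\alpha)$. By Lemma \ref{phi},
\begin{align*}
\phi\equiv\phi_1:=\frac1\Omega\sum_{d|6}\mu(d)\,d^2C_0(dz)\pmod{\ell^\alpha}.
\end{align*}
Since $\Omega$ divides every cusp form on $\Gamma_0(6)$, we have $\phi_1\in\Lambda_w$.

For $Q\neq\ell$, the operator $QU_Q+V_Q$ is congruent modulo $\ell^\alpha$ to $Q\,T(Q)$ in weight $w$. The eigenvalues of the latter are the traces of $\Fr_Q$ in the representations $\rho\otimes\omega_\ell$ with $\rho\in\cR_w$. Suppose that $t$ vanishes modulo $\ell^\beta$ at these representations. By Lemma \ref{lattice}, the holomorphic part of $\Phi|t$ is divisible by $\ell^\alpha$. Then (\ref{traces}) and Lemmas \ref{equiv} and \ref{katz} give
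\begin{align*}
(S|t)(N)=\Tr_N(\Phi|t)\equiv0\pmod{\ell^\alpha}.
\end{align*}
This proves (2) in the split case.

\subsection{The nonsplit case}
Now let $N=Dm^2$ with $\psi(\ell)\neq1$. Then $\ell\geq5$. Put
\begin{align*}
S_Q:=S|(T_Q-1-Q),\qquad A:=12S+24\Theta(\eta^{-1}),
\end{align*}
and write $\eta^{-1}=\sum P(N)q^{N/24}$. We need the following results of Ono \cite{O2} and Atkin \cite{At}, which are also stated in \cite[\S\S1--2]{Ga}.

\begin{thm}[Ono, Atkin]
The series $\eta\cdot\big(A|(T_Q-1-Q)\big)$ is a weakly holomorphic form of weight $2$ and level one, and
\begin{align}\label{ono}
A|(T_Q-1-Q)\equiv0\pmod Q.
\end{align}
Moreover, $\eta Y_Q$ is a polynomial in the $j$-function, where
\begin{align*}
Y_Q:=\sum_N\left(Q^3P(Q^2N)+Q\chi(Q)\leg{-N}{Q}P(N)+P(N/Q^2)\right)q^{N/24}.
\end{align*}
\end{thm}

For a series $F$ with $\ell$-integral coefficients, define
\begin{align*}
\Sh(F):=\sum_{n\geq1}\Bigg(\sum_{\substack{dm=n\\ \ell\nmid d}}\psi(d)x_F(m)\Bigg)q^n.
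\end{align*}

\begin{lemma}\label{cusp}
There is an even $k>\alpha+2$, with $k\equiv2\pmod{\varphi(\ell^\alpha)}$, such that $\Sh(S_Q)$ is congruent modulo $\ell^\alpha$ to an element of $\Lambda_k$ for every $D$ and every prime $Q\geq5$, including $Q=\ell$.
\end{lemma}

\begin{proof}
Comparing coefficients gives $Q\chi(Q)\cdot\big(\Theta(\eta^{-1})|T_Q\big)=\Theta Y_Q$. Also, $24\eta\,\Theta(v/\eta)=24\Theta v-E_2v$ for any series $v$. The preceding theorem therefore shows that
\begin{align*}
12Q\,\eta S_Q=u+E_2v,
\end{align*}
where $u$ and $v$ are weakly holomorphic forms of level one and weights $2$ and $0$ with integer coefficients.

Choose $w>\alpha$ divisible by $\varphi(\ell^{\alpha+1})$ such that $E_2$ is congruent modulo $\ell^{\alpha+1}$ to a holomorphic form $E'$ of level one and weight $w+2$. This choice does not depend on $Q$ or $D$. Then
\begin{align*}
12Q\,\eta S_Q\equiv uE_{\ell-1}^{w/(\ell-1)}+E'v\pmod{\ell^{\alpha+1}}.
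\end{align*}
The left side lies in $q\Z[[q]]$. For each $i\geq0$ there is a weakly holomorphic form $q^{-i}+\cdots$ of weight $w+2$ with integer coefficients. Subtracting multiples of these, we may replace the right side by a cusp form of weight $w+2$. We divide by $12Q\eta$, which loses at most one power of $\ell$. Thus $S_Q$ is congruent modulo $\ell^\alpha$ to an $\ell$-integral cusp form $F$ on $\mathrm{SL}_2(\Z)$, of weight $w+3/2$ and with the multiplier of $\eta^{-1}$.

For such a form, the Shimura lift of Ahlgren, Andersen and Dicks \cite[Theorem 1.1]{AAD} (see also \cite[(2.2)]{Ch}) states that
\begin{align*}
\sum_{n\geq1}\Big(\sum_{dm=n}\psi(d)d^wx_F(m)\Big)q^n\in S_{2w+2}(\Gamma_0(6)).
\end{align*}
Modulo $\ell^\alpha$, we have $d^w\equiv1$ if $\ell\nmid d$ and $d^w\equiv0$ otherwise. So we may take $k=2w+2$.
\end{proof}

Fix this $k$. In the rest of this section, congruences are modulo $\ell^\alpha$ unless stated otherwise. For $Q\neq\ell$, it follows from (\ref{rec}) that
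\begin{align}\label{shequiv}
\Sh(F|T_Q)=\Sh(F)|(U_Q+QV_Q)\equiv\Sh(F)|T(Q).
\end{align}
We also have $U_\ell\equiv T(\ell)$, so $U_\ell$ acts on $\Lambda_k/\ell^\alpha\Lambda_k$. Finally, M\"obius inversion shows that for $e\geq0$,
\begin{align}\label{mobius}
\Sh(F)|U_\ell^e\equiv0\quad\Longrightarrow\quad x_F(m)\equiv0\ \text{ whenever }\ell^e\mid m.
\end{align}

The next lemma lets us pass from the series $S_Q$ back to $S$. Its last step is the constant term argument familiar from Mazur's work \cite{Ma}.

\begin{lemma}\label{eis}
Suppose that $\Sh(F)$ is congruent to an element of $\Lambda_k$. Let $B_1\geq0$, and suppose that $x_{F|T_Q}(m)\equiv(1+Q)x_F(m)$ for all primes $Q\geq5$ and all $m$ divisible by $\ell^{B_1}$. Then $x_F(m)\equiv0$ for all $m$ divisible by $\ell^{B_1+\alpha}$. If $B_1=0$, then $x_F(m)\equiv0$ for all $m$.
\end{lemma}

\begin{proof}
Write $x=x_F$ and $B=B_1+\alpha$. For $e\geq\max(B_1,1)$, the hypothesis at $Q=\ell$ says that
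\begin{align*}
x(\ell^{e+1}m)-x(\ell^em)\equiv\ell\,\big(x(\ell^em)-x(\ell^{e-1}m)\big).
\end{align*}
Hence $x(\ell^em)\equiv x(\ell^Bm)$ for $e\geq B$. Put $c_0:=x(\ell^B)$. Using (\ref{euler}) at the other primes, we get the congruence of formal Dirichlet series
\begin{align}\label{dirichlet}
\sum_{m\geq1}\frac{x(\ell^Bm)}{m^s}\equiv\frac{c_0}{1-\ell^{-s}}\prod_{Q\nmid6\ell}\frac{1-\psi(Q)Q^{-s}}{(1-Q^{-s})(1-Q^{1-s})}.
\end{align}
We multiply by $\sum_{\ell\nmid d}\psi(d)d^{-s}$ and recall that $\psi(2)=\psi(3)=1$. This gives
\begin{align*}
\Sh(F)|U_\ell^B\equiv c_0\sum_{n\geq1}\ \sum_{\substack{d|n\\(d,6\ell)=1}}d\,q^n.
\end{align*}
The left side is congruent to an element of $\Lambda_k$. Suppose that $c_0\not\equiv0$. Dividing this element by $c_0$ and using (\ref{expansions}), we obtain a form in $\Lambda_k$ which is congruent to $E+1/12$ modulo $\ell$. Subtracting $E\cdot E_{\ell-1}^{(k-2)/(\ell-1)}$, we obtain a form of weight $k$ congruent to the constant $1/12$. Nonzero forms modulo $\ell$ with the same $q$-expansion have weights which agree modulo $\ell-1$ \cite[\S4.4]{K1}. So $\ell-1$ divides $2$, which is false. Thus $c_0\equiv0$, and (\ref{dirichlet}) gives the first claim.

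If $B_1=0$, then (\ref{euler}) applies at every $Q$, so each $x(m)$ is congruent to an integer multiple of $x(1)$. For $m=\ell^B$ this integer is $1-\psi(\ell)$ modulo $\ell$, which is a unit. Hence $x(1)\equiv0$, and the second claim follows.
\end{proof}

Take $\cR_k\cup\{1\oplus\omega_\ell\}$ as the set of representations, and take $\beta$ from Lemma \ref{lattice}.

To prove (2), let $t$ be as in the statement and put $F:=S|t$. Since $t(1\oplus\omega_\ell)\equiv0$, we can write $t\equiv\sum_i(T_{Q_i}-1-Q_i)t_i$, where the $Q_i$ differ from $\ell$ and the $t_i$ do not involve $T_\ell$. By Lemma \ref{cusp} and (\ref{shequiv}), the series $\Sh(F)$ is congruent to an element of $\Lambda_k$. For every prime $Q\geq5$ we have $F|(T_Q-1-Q)=S_Q|t$, and $\Sh(S_Q|t)\equiv0$ by Lemmas \ref{lattice} and \ref{cusp}. By (\ref{mobius}), Lemma \ref{eis} applies with $B_1=0$. It gives $F(Dm^2)\equiv0$ for all $m$.

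To prove (3), let $Q$ and $\sigma$ be as in the statement. The hypothesis for $1\oplus\omega_\ell$ gives $Q\equiv\omega_\ell(\sigma)\pmod{\ell^\beta}$. If an eigenform of weight $k$ has unit $T(\ell)$-eigenvalue, then its representation restricted to $I_\ell$ is triangular with diagonal characters $\omega_\ell^{k-1}$ and $1$ \cite[Theorem 2]{Wi}. Its $T(Q)$-eigenvalue is therefore $1+Q^{k-1}$ modulo $\ell^\beta$. Choose $B_1$ so that $\ell^\beta$ divides the $B_1$-th power of every nonunit eigenvalue of $T(\ell)$. Then all eigenvalues of $(T(Q)-1-Q^{k-1})T(\ell)^{B_1}$ are divisible by $\ell^\beta$. Hence for every prime $Q'\geq5$,
\begin{align*}
\Sh\big(S_Q|(T_{Q'}-1-Q')\big)|U_\ell^{B_1}\equiv\Sh(S_{Q'})|(T(Q)-1-Q^{k-1})T(\ell)^{B_1}\equiv0.
\end{align*}
By (\ref{mobius}), Lemma \ref{eis} applies to $F=S_Q$. If $\ord_\ell(Dm^2)$ is odd and exceeds $2B$, then $\ell\mid D$ and $\ell^B\mid m$. So (3) holds with $B=B_1+\alpha$. \qed

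\section{Proof of Theorem \ref{nonzero}}\label{s4}

Write $h=h(-D)$. We first collect the traces of the Hecke translates of $f$ and $R_{-2}g$ into two meromorphic forms. The one of weight $4$ is, up to a constant, a form studied by L\"obrich and Schwagenscheidt \cite{LS}. We include the construction for completeness.

\begin{lemma}\label{mero}
For $\kappa=2,4$, there is a meromorphic form $F_\kappa=\sum_{k\geq1}A_\kappa(k)q^k$ of weight $\kappa$ on $\Gamma_0(6)$ with the following properties. It vanishes at the cusps, and its only poles are of order $\kappa/2$ at the $4h$ points of the divisors $Z(D,r)$. For $k$ coprime to $6$ we have
\begin{align}\label{Akappa}
A_2(k)=\Tr_D(f|T_k),\qquad A_4(k)=-k\,\Tr_D\big((R_{-2}g)|T_k\big),
\end{align}
and for $d\in\{2,3\}$ and all $k$ we have $A_\kappa(dk)=d^{\kappa/2-1}A_\kappa(k)$.
\end{lemma}

\begin{proof}
For $\tau$ in the upper half-plane, let
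\begin{align*}
\xi_\tau(z):=\frac1{2\pi i}\cdot\frac{\tau-\overline\tau}{(z-\tau)(z-\overline\tau)}.
\end{align*}
Then $\xi_{\gamma\tau}|_2\gamma=\xi_\tau$ for $\gamma\in\mathrm{SL}_2(\mathbb R)$. If $G$ is holomorphic at $\tau$, then
\begin{align}\label{res}
\operatorname*{Res}_{z=\tau}\,G\xi_\tau\frac{dq}q=G(\tau),\qquad\operatorname*{Res}_{z=\tau}\,G\xi_\tau^2\frac{dq}q=(R_{-2}G)(\tau).
\end{align}
Let $F_\kappa$ vanish at the cusps, have the same principal part as $\chi(r)(-\xi_\tau)^{\kappa/2}$ at each $\tau\in Z(D,r)$, and be holomorphic elsewhere. Such a form exists for $\kappa=2$ because the residues sum to zero, and for $\kappa=4$ by the Riemann--Roch theorem. The prescribed principal parts are alternating, so by averaging we may take $F_\kappa$ to be alternating.

Let $(k,6)=1$. We have $f|T_k=q^{-k}+O(1)$. Also $k\cdot(R_{-2}g)|T_k=R_{-2}g_k$, where
\begin{align*}
g_k(z):=\sum_{ad=k}\ \sum_{b\bmod d}d^2g\left(\frac{az+b}d\right)=q^{-k}+O(1)
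\end{align*}
is alternating of weight $-2$. The differentials $(f|T_k)F_2\,dq/q$ and $g_kF_4\,dq/q$ are fixed by the $W_d$. So they have residues $A_2(k)$ and $A_4(k)$ at each of the four cusps. The residue theorem and (\ref{res}) now give (\ref{Akappa}).

For $d\in\{2,3\}$, the trace of $F_\kappa$ to $\Gamma_0(6/d)$ is
\begin{align*}
F_\kappa+d^{1-\kappa/2}(F_\kappa|W_d)|U_d=F_\kappa-d^{1-\kappa/2}F_\kappa|U_d.
\end{align*}
A curve with complex multiplication by the maximal order of $\Q(\sqrt{-D})$ has exactly two stable subgroups of order $d$. Changing one for the other multiplies $r$ by $7$ or $5$, and so reverses the sign of $\chi(r)$. Hence the poles cancel in the trace, which is therefore a cusp form. Since $S_\kappa(\Gamma_0(6/d))=0$, the last assertion follows.
\end{proof}

By (\ref{traces}) and Lemma \ref{equiv}, the numbers $A_2(k)$ and $A_4(k)/k$ are integers. Moreover,
\begin{align*}
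A_2(1)=12\,\spt(n)+Dp(n)\not\equiv0\pmod\ell,
\end{align*}
and $kA_2(k)-A_4(k)=12k\,\Tr_D(\Phi|T_k)$ for $(k,6)=1$.

Suppose that $\ell\mid s(Dm^2)$ for all $m$ coprime to $6\ell$. By Lemma \ref{equiv} and (\ref{rec}), the prime $\ell$ divides $\Tr_D(\Phi|T_k)$ when $(k,6\ell)=1$. So $kA_2(k)\equiv A_4(k)\pmod\ell$ for all $k$ coprime to $6$, and then for all $k$ by Lemma \ref{mero}. That is, $\Theta F_2\equiv F_4$, or
\begin{align}\label{E2}
E_2F_2\equiv6(F_4-\partial_2F_2)\pmod\ell.
\end{align}

Since $X_0(6)$ has genus zero, there is a holomorphic form $H$ of weight $4h$, with coefficients in a number field, whose zeros are the $4h$ poles of $F_2$. Scale $H$ so that it is integral and nonzero modulo a prime $\mathfrak l$ above $\ell$. Then $H^2F_2$ is a cusp form of weight $8h+2$ which is nonzero modulo $\mathfrak l$, and $H^2(F_4-\partial_2F_2)$ is an $\mathfrak l$-integral holomorphic form of weight $8h+4$. Since $E_{\ell+1}\equiv E_2$ and $E_{\ell-1}\equiv1\pmod\ell$, we get from (\ref{E2}) the identity
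\begin{align*}
E_{\ell+1}\cdot H^2F_2=6E_{\ell-1}\cdot H^2(F_4-\partial_2F_2)
\end{align*}
of modular forms of the same weight in characteristic $\ell$. In characteristic $\ell$, the form $E_{\ell-1}$ has simple zeros and has no zero in common with $E_{\ell+1}$ \cite{SD,K1}. Hence $H^2F_2$ vanishes at the $\ell-1$ zeros of $E_{\ell-1}$ on $X_0(6)$, as well as at the four cusps. This forces $\ell+3\leq8h+2$, contrary to $\ell>8h$. \qed

\section{Proof of Theorem \ref{cong}}\label{s5}

We may assume that $24\mid M$. For each prime power $\ell^\alpha\,\|\,M$, take $\cR_\ell$, $\beta$ and $B$ as given by Theorem \ref{galois}; from now on the subscript on $\cR$ denotes the prime. Choose a stable lattice in each $\rho\in\cR_\ell$. Let $G_\ell$ be the finite image of $G_\Q$ acting on the sum of these lattices modulo $\ell^\beta$, and let $G$ be the image of $G_\Q$ in $\prod_{\ell|M}G_\ell$.

We say that a prime $Q\nmid M$ has \emph{type} $\sigma\in G$ if $\Fr_Q$ is conjugate to $\sigma$. By the Chebotarev density theorem, the primes of each type have positive density. The type of $Q$ determines $Q$ modulo $M$, because $1\oplus\omega_\ell\in\cR_\ell$.

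Let $Q$ have the type of complex conjugation. Then $Q\equiv-1\pmod M$. All our representations are odd, so Theorem \ref{galois} (2) applies to $t=T_Q$ for every $\ell\mid M$. Take $N=Qk$, which is coprime to $M$ and exactly divisible by $Q$. We get
\begin{align*}
s(Q^3k)=(S|T_Q)(Qk)\equiv0\pmod M.
\end{align*}
This proves Theorem \ref{cong}. \qed

\section{Proof of Theorem \ref{main}}\label{s6}

We may assume that $r\geq1$. Put $\nu:=\ord_2(r)$. We will work in a single square class $Dm^2$, which depends only on $\nu$.

\subsection{Four discriminants}
Choose $D=24n-1$ and a prime $\ell_0\mid D$ from the following table.
\vspace{.2cm}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\nu$ & $n$ & $D$ & $\ell_0$ & $h(-D)$ & $\spt(n)$ & $p(n)$\\
\hline\hline
$0$ & $1$ & $23$ & $23$ & $3$ & $1$ & $1$\\ \hline
$1$ & $22$ & $17\cdot31$ & $31$ & $18$ & $2\cdot1999$ & $1002$\\ \hline
$2$ & $107$ & $17\cdot151$ & $151$ & $44$ & $4\cdot903207889$ & $431149389$\\ \hline
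$\geq3$ & $17$ & $11\cdot37$ & $11$ & $16$ & $8\cdot131$ & $297$\\ \hline
\end{tabular}
\end{center}
\vspace{.2cm}
The values of $\spt(n)$ come from (\ref{gen}), and the class numbers come from counting reduced forms. The numbers $1999$ and $131$ are prime. Trial division shows that $903207889$ has no prime factor up to $352$, and Euclid's algorithm shows that it is coprime to $431149389$. Thus in each row, every odd prime factor of $\spt(n)$ satisfies the hypotheses of Theorem \ref{nonzero}.

For the last row we need one more value. Comparing principal parts in the theorems of Ono and Atkin at $Q=5$ gives
\begin{align*}
S|(6-T_5)=\frac{\Theta j+E_2\cdot(j-720)}{60\,\eta}.
\end{align*}
The coefficient of $q^{407/24}$ yields $\spt(424)=473541481712572652960$, which is divisible by $16$. Hence
\begin{align}\label{T5}
(S|T_5)(407)=-\spt(424)-\spt(17)\equiv8\pmod{16}.
\end{align}
We also use two known congruences. The first is from \cite{FO} and \cite[Theorem 1.3]{Ga}, and the second is from \cite{GJ}:
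\begin{align}
S|T_Q&\equiv(1+Q)S\pmod3\quad\text{for all }Q\geq5,\label{mod3}\\
S|T_Q&\equiv(1+Q)S\pmod{16}\quad\text{for }Q\equiv13\ (\mathrm{mod}\ 24).\label{mod16}
\end{align}

Replacing $M$ by a multiple, we assume that $2^{\nu+4}\cdot3D$ divides $M$. We keep the notation of Section \ref{s5} and write $x(m):=x_S(m)=\chi(m)s(Dm^2)$. We call $m$ \emph{allowed} if it is coprime to every prime factor of $M$ other than $\ell_0$. Then $Dm^2$ is $\ell$-admissible for every $\ell\mid M$.

Let $\ell^\alpha\,\|\,M$, and suppose that the type of $Q$ has trivial $\ell$-component. Then $Q\equiv1\pmod{\ell^\alpha}$, and Theorem \ref{galois} (2) with $t=T_Q-2$ gives
\begin{align}\label{trivial}
x_{S|T_Q}(m)\equiv2x(m)\pmod{\ell^\alpha}
\end{align}
for all allowed $m$. If also $\psi(Q)=1$ and $Q\nmid m$, then (\ref{rec}) gives
\begin{align}\label{harmless}
x(Qm)\equiv x(m)\pmod{\ell^\alpha}.
\end{align}

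\subsection{A starting value}
The following lemma is a variant of \cite[Lemma 4.3]{Ch}.

\begin{lemma}\label{indep}
For each prime $\ell\geq5$ dividing $M$, the group $G$ contains the factor $G_\ell$ of $\prod_{\ell'|M}G_{\ell'}$.
\end{lemma}

\begin{proof}
The subgroup $G\cap G_\ell$ is normal in $G_\ell$. Since $\Q$ has no nontrivial unramified extension, it suffices to show that this subgroup contains the images in $G_\ell$ of $I_\ell$, $I_2$ and $I_3$. This is clear for $I_\ell$, which has trivial image in the other factors.

Let $d\in\{2,3\}$. For $\ell'\neq d$, the image of $I_d$ in $G_{\ell'}$ is an $\ell'$-group, by Theorem \ref{galois} (1). In a semisimple two-dimensional representation of a decomposition group at $d$ in characteristic $d$, inertia acts through characters of order dividing $d^2-1$. So the order of the image of $I_d$ in $G_d$ has no prime factor other than $2$ and $3$. Thus the image of $I_d$ is an $\ell$-group in $G_\ell$ and has order prime to $\ell$ in every other factor. For any element of $I_d$, a suitable power has the same $\ell$-component and trivial components elsewhere.
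\end{proof}

\begin{proposition}\label{start}
There is an $m$ coprime to $M$ such that $x(m)/2^\nu$ is an integer coprime to $M$.
\end{proposition}

\begin{proof}
We first find $m_2$ with $\ord_2x(m_2)=\nu$ and $3\nmid x(m_2)$. If $\nu\leq2$, we take $m_2=1$.

Let $\nu\geq3$, so that $D=407$. Let $\gamma\in G_\Q$ be a Frobenius element at $5$, and choose $\iota\in I_3$ with $\omega_3(\iota)\equiv-1\pmod3$. By Lemma \ref{indep}, for each $i\geq1$ there is a prime $Q_i$ whose type agrees with $\gamma\iota^i$ at $2$ and $3$ and is trivial at all $\ell\geq5$. Then $Q_i\equiv1\pmod D$, so $\psi(Q_i)=1$. Also $Q_1\equiv13\pmod{24}$.

For $\rho\in\cR_2$ the matrix $\rho(\iota)$ is unipotent, so $\rho(\iota)^i=1+i(\rho(\iota)-1)$. Thus $\tr\rho(\gamma\iota^i)$ is an affine function of $i$. We may therefore apply Theorem \ref{galois} (2) at $\ell=2$ to
\begin{align*}
t=T_{Q_i}-T_5-i(T_{Q_1}-T_5).
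\end{align*}
Together with (\ref{rec}), this gives
\begin{align*}
x(Q_i)\equiv(S|T_5)(D)-s(D)+i\big((S|T_{Q_1})(D)-(S|T_5)(D)\big)\pmod{2^{\nu+1}}.
\end{align*}
Since $s(D)=1048$, we have $16\mid(S|T_{Q_1})(D)$ by (\ref{mod16}). By (\ref{T5}), the constant term on the right is divisible by $8$, and the coefficient of $i$ is $8$ times an odd number. So we can choose $i$ with $x(Q_i)\equiv2^\nu\pmod{2^{\nu+1}}$. By (\ref{mod3}) we have $x(Q_i)\equiv Q_is(D)\not\equiv0\pmod3$. We take $m_2=Q_i$.

Next, for each prime $\ell\geq5$ dividing $M$, we find $m_\ell$ with $\ell\nmid x(m_\ell)$. If $\ell\nmid s(D)$, we take $m_\ell=1$. Otherwise $\ell\nmid D$ and Theorem \ref{nonzero} applies. By (\ref{rec}), there are primes $L_1,\dots,L_e$, not dividing $6\ell$ and not necessarily distinct, such that
\begin{align*}
(S|T_{L_1}\cdots T_{L_e})(D)\not\equiv0\pmod\ell.
\end{align*}
Using Lemma \ref{indep}, choose distinct primes $L_i'$ whose types agree with $\Fr_{L_i}$ at $\ell$ and are trivial elsewhere. Then $\psi(L_i')=1$. By Theorem \ref{galois} (2) and (\ref{rec}),
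\begin{align*}
(S|T_{L_1}\cdots T_{L_e})(D)\equiv(S|T_{L_1'}\cdots T_{L_e'})(D)=\sum_{d\,|\,L_1'\cdots L_e'}x(d)\pmod\ell.
\end{align*}
So some divisor $m_\ell$ of $L_1'\cdots L_e'$ has $\ell\nmid x(m_\ell)$.

We may take all the auxiliary primes to be distinct. Put $m:=m_2\prod_{\ell\geq5}m_\ell$. By (\ref{harmless}), we have $x(m)\equiv x(m_2)\pmod{3\cdot2^{\nu+1}}$, and $x(m)\equiv x(m_\ell)\pmod\ell$ for each $\ell\geq5$ dividing $M$.
\end{proof}

From now on write $M=\ell_0^\alpha M'$ with $\ell_0\nmid M'$, and let $B$ be the integer attached to $\ell_0^\alpha$ by Theorem \ref{galois}. Let $\mathcal A$ be the set of allowed integers divisible by $\ell_0^B$.

\begin{lemma}\label{deep}
There is an $m_0\in\mathcal A$ such that $s(Dm_0^2)/2^\nu$ is an integer coprime to $M$.
\end{lemma}

\begin{proof}
Take $m$ from Proposition \ref{start}. Since $\psi(\ell_0)=0$, we see from (\ref{rec}) that $x(\ell_0^em)=x_{S|C_e(T_{\ell_0})}(m)$, where
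\begin{align*}
C_{-1}=0,\qquad C_0=1,\qquad C_{e+1}(X)=XC_e(X)-\ell_0C_{e-1}(X).
\end{align*}
Over a finite ring in which $\ell_0$ is invertible, this recurrence is purely periodic. So there is an $e\geq B$ such that $C_e(\tr\rho(\Fr_{\ell_0}))\equiv1\pmod{\ell^\beta}$ for all $\ell\mid M'$ and all $\rho\in\cR_\ell$. By Theorem \ref{galois} (2), we get $x(\ell_0^em)\equiv x(m)\pmod{M'}$.

If $\ell_0\mid N$, then $A(N)\equiv12s(N)\pmod{\ell_0}$. Hence (\ref{ono}) with $Q=\ell_0$ gives $x(\ell_0m')\equiv x(m')\pmod{\ell_0}$ for all $m'$. We may therefore take $m_0=\ell_0^em$.
\end{proof}

\subsection{Multipliers}\label{mult}
We call $w\in\Z/M\Z$ a \emph{multiplier} if for each $m\in\mathcal A$ there is an $m'\in\mathcal A$ with $s(Dm'^2)\equiv w\,s(Dm^2)\pmod M$. A product of multipliers is a multiplier.

\begin{proposition}\label{odd}
Every odd residue class modulo $M$ is a multiplier.
\end{proposition}

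\begin{proof}
We write classes modulo $M$ as pairs in $\Z/\ell_0^\alpha\Z\times\Z/M'\Z$. Let $a$ be an integer prime to $\ell_0$, and choose $\sigma\in I_{\ell_0}$ with $\omega_{\ell_0}(\sigma)=a$. Given $m\in\mathcal A$, let $Q\nmid m$ be a prime whose type is the image of $\sigma$. This type is trivial away from $\ell_0$. Hence $Q\equiv(a,1)$, $\chi(Q)=1$ and $\psi(Q)=\leg a{\ell_0}$.

By Theorem \ref{galois} (3) and (\ref{trivial}), we have $x_{S|T_Q}\equiv(1+Q)x\pmod M$ on $\mathcal A$. So (\ref{euler}) gives
\begin{align}\label{step}
x(Q^em)\equiv x(m)\cdot\begin{cases}(a^e,\,1),&\psi(Q)=1,\\ (\lambda_e(a),\,2e+1),&\psi(Q)=-1,\end{cases}
\end{align}
where $\lambda_e(a):=a^e+2(1+a+\cdots+a^{e-1})$.

The first case shows that $(a,1)$ is a multiplier for every quadratic residue $a$. Since $\ell_0\equiv3\pmod4$, we may take $a=-1$ in the second case. As $\lambda_e(-1)=1$, this shows that $(1,w')$ is a multiplier for every odd $w'$.

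It remains to find multipliers $(\lambda,1)$ with $\lambda$ a quadratic nonresidue, and with $\ord_{\ell_0}(\lambda)=1$. We use the values below. In each entry, $a$ is a nonresidue modulo $\ell_0$, and $2e+1$ is coprime to $\ell_0-1$.
\vspace{.2cm}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\ell_0$ & nonresidue & valuation one\\
\hline\hline
$11$ & $\lambda_4(2)=46$ & $\lambda_3(2)=2\cdot11$\\ \hline
$23$ & $\lambda_1(5)=7$ & $\lambda_1(21)=23$\\ \hline
$31$ & $\lambda_3(3)=53$ & $\lambda_6(3)=31\cdot47$\\ \hline
$151$ & $\lambda_3(3)=53$ & $\lambda_3(6)=2\cdot151$\\ \hline
\end{tabular}
\end{center}
\vspace{.2cm}
Since $a\not\equiv1\pmod{\ell_0}$, the class of $\lambda_e(a)$ modulo $\ell_0^\alpha$ depends only on $e$ modulo $\varphi(\ell_0^\alpha)$. Within that class, choose $e$ divisible by every prime factor of $M'$ which does not divide $\ell_0-1$. Then $2e+1$ is a unit modulo $M'$. Multiplying by the multiplier $(1,(2e+1)^{-1})$, we find that $(\lambda_e(a),1)$ is a multiplier. Every odd class is a product of the multipliers we have found.
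\end{proof}

\subsection{Completion of the proof}
Take $m_0$ from Lemma \ref{deep}. Since $r/2^\nu$ is odd, there is an odd $w$ with $w\,s(Dm_0^2)\equiv r\pmod M$. By Proposition \ref{odd}, there is an $m_1\in\mathcal A$ with $s(Dm_1^2)\equiv r\pmod M$.

Let $\mathcal P$ be the set of primes of trivial type which do not divide $m_1$. By (\ref{step}) with $\sigma=1$, we have
\begin{align*}
\spt\left(\frac{Dm_1^2k^2+1}{24}\right)\equiv r\pmod M
\end{align*}
for every $k$ whose prime factors all lie in $\mathcal P$. The set $\mathcal P$ is Frobenian of density $1/|G|$. Hence the number of such $k\leq Y$ is $\gg Y/(\log Y)^{1-1/|G|}$ \cite[\S2]{S2}. Taking $Y$ to be a constant multiple of $\sqrt X$ proves Theorem \ref{main} with $c=1-1/|G|$. \qed

\end{document}
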